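# No-Signalling Zero-Error Capacity by Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Winter showed that the zero-error capacity of a quantum channel assisted by quantum no-signalling correlations is the regularisation of a semidefinite program. They left open how to evaluate it. We evaluate it for every finite-dimensional channel. The Kraus operator space determines a norm on the input matrix algebra, as the fixed point of an explicit contraction, and the capacity is read off from this norm without taking tensor powers. It follows that the capacity is additive and computable. The proof rests on symmetry: the gain from regularisation is controlled by the number of blocks into which a symmetry group splits the input space. For the diagonally symmetric quantum graphs of Spitzer and Nechita, the formula becomes an exponentially convergent sequence of small semidefinite programs. For the amplitude damping channel with transmissivity $\eta$, the capacity is the escape rate of the point $1$ under $z\mapsto z^2+\eta$. This example rules out any formula given by a finite semidefinite program with algebraic data.

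## 1 Introduction

Zero-error information theory turns questions about communication into questions about graphs. Shannon [Sha56] observed that the rate of error-free transmission through a classical channel depends only on which transitions are possible. This rate is hard to determine, but the problem becomes simple when sender and receiver share no-signalling correlations. Cubitt, Leung, Matthews, and Winter [CLMW11] proved that the capacity is then the logarithm of the fractional packing number of the bipartite transition graph.

For quantum channels, graphs are replaced by operator spaces [DSW13]. The bipartite graph becomes the span $K$ of the Kraus operators. Duan and Winter [DW16] introduced the capacity $C_{0,\mathrm{NS}}(K)$ assisted by quantum no-signalling correlations, and expressed its one-shot version as a semidefinite program (SDP). They evaluated the regularisation for classical-quantum channels, which gave the Lovász number an operational meaning. The general case was left open.

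Duan and Wang [DW15] showed that the semidefinite packing number, the natural candidate, is not the answer. They also noted that the capacity is unknown even for amplitude damping. Recently, Li and Li [LL26] found a multiplicative SDP upper bound, the tightest known SDP bound, and recorded that no single-letter formula is known.

Our main family of examples comes from Spitzer and Nechita [SN26], who organise quantum graphs by the groups acting on them. A symmetry splits an operator space into small blocks, and graph parameters can then be computed from the blocks. For the diagonal orthogonal group this yields their *ABC graphs*, each consisting of a decorated classical graph and a subspace of diagonal matrices. They do not consider capacities. We use symmetry in two ways.

> **In general,** we attach a number $\Xi(K)$ to each Kraus operator space and use the permutation symmetry of tensor powers to prove that $C_{0,\mathrm{NS}}(K)=\log\Xi(K)$.

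The number is defined by
$$\Xi(K)=\sup_{s>0}\frac{\operatorname{Tr}s}{\nu_K(s)},$$
where $s$ ranges over positive definite matrices on a single input space $\mathbb C^d$. The norm $\nu_K$ is the unique fixed point of a contraction built from a Schur complement and complex interpolation (Definition 3.1).

> **For ABC graphs,** the interpolation step disappears, and the remaining constraints split into contributions from the edges and from the diagonal subspace.

The main results are the following.

1. **The capacity.** Every finite-dimensional channel satisfies $C_{0,\mathrm{NS}}(K)=\log\Xi(K)$ (Theorem 4.5).
2. **Additivity and computability.** The capacity is additive under tensor products. The activated $n$-copy SDP approximates it to within $3d^2\log(n+1)/n$ (Theorem 4.5).
3. **Diagonal symmetry.** For ABC graphs, an SDP with $k$ single-copy blocks gives the capacity with relative error at most $2^{-k}$ (Proposition 4.6).
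4. **Amplitude damping.** For transmissivity $0<\eta<1$, the capacity is $\lim_k2^{-k}\log z_k$, where $z_0=1$ and $z_{k+1}=z_k^2+\eta$ (Theorem 5.3).
5. **No finite SDP formula.** For algebraic $\eta$, the corresponding number $\Xi$ is transcendental (Corollary 5.4). Some limiting process in the formula is therefore unavoidable.

Several of our tools are borrowed. Interpolating a norm with its adjoint is modelled on Pisier's row and column interpolation [Pis96]. The contraction argument is of the type introduced by Thompson [Tho63]. Lemma 4.2 is the determinant maximisation argument of optimal design [KW60], and its use with the symmetric group is in the spirit of postselection [CKR09]. The SDP sequence in Section 4.3 resembles the hierarchy of Lami, Mele, and Regula [LMR25] for exact PPT entanglement cost. Computability of a different regularised quantity, the channel relative entropy, was recently established in [SS26, XF26].

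Section 2 collects background and rewrites the one-shot program. Section 3 constructs $\Xi$ and proves the upper bound. Section 4 uses group actions to prove the matching lower bound. Section 5 treats ABC graphs and ends with a table of values, and Section 6 lists open questions.

## 2 Preliminaries

Logarithms are binary. We write $M_d$ for the complex $d\times d$ matrices, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_1$ for the trace norm. The notation $s>0$ means that $s$ is positive definite. We use the minimax theorem for a bi-affine function on two finite-dimensional convex sets, one of which is compact.

### 2.1 Bipartite Quantum Graphs

**Definition 2.1.** A *bipartite quantum graph* is a subspace $K$ of the complex $e\times d$ matrices whose elements have no common non-zero kernel vector.

The span of the Kraus operators of a channel $M_d\to M_e$ is of this form. Put $|k\rangle\!\rangle=\sum_a|a\rangle\otimes k|a\rangle$, and let $P$ be the projector onto $\{|k\rangle\!\rangle : k\in K\}$. The *activated one-shot program* is
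$$\widehat\Upsilon(K)=\max\big\{\operatorname{Tr}S \;:\; 0\le U\le S\otimes I,\ \ \operatorname{Tr}_{\rm in}U\le I,\ \ \operatorname{Tr}P(S\otimes I-U)=0\big\}. \tag{1}$$
If one requires $\operatorname{Tr}_{\rm in}U=I$ instead, the integer part of the optimum is the number of messages that one assisted use of the channel can carry without error [DW16]. Both programs have the same regularisation.

**Theorem 2.2** ([DW15]; see also [LL26])**.** *A channel with Kraus operator space $K$ has no-signalling assisted zero-error capacity*
$$C_{0,\mathrm{NS}}(K)=\lim_{n\to\infty}\tfrac1n\log\widehat\Upsilon(K^{\otimes n}).$$

This is the only operational fact we need. If $K$ does not come from a channel, we take it as the definition.

### 2.2 The One-Shot Program

For $s>0$, equip $K$ with the inner product $\langle k,l\rangle_s=\operatorname{Tr}(k^\dagger ls)$, and let $(k_i)$ be an orthonormal basis. Define
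$$\Lambda_s(w)=\sum_ik_iwk_i^\dagger,\qquad q_K(t,s)=\|\Lambda_s(tt^\dagger)\|\qquad(w,t\in M_d).$$
The map $\Lambda_s$ does not depend on the basis. Since $\sum_ik_i^\dagger k_i>0$, we have $q_K(t,s)>0$ for $t\ne0$.

For a fixed basis $l_1,\dots,l_p$ of $K$, let $\Gamma(s)=(\langle l_i,l_j\rangle_s)_{ij}$ and let $L(t)$ be the block row $(l_1t,\dots,l_pt)$. Then $\Lambda_s(tt^\dagger)=L(t)(\Gamma(s)^{-1}\otimes I)L(t)^\dagger$. Hence $q_K$ is continuous, and taking a Schur complement gives
$$q_K(t,s)\le1\iff\begin{pmatrix}I&L(t)\\L(t)^\dagger&\Gamma(s)\otimes I\end{pmatrix}\ge0. \tag{2}$$

We also need a dual description. Let $\mathcal P_K$ be the set of pairs $(m,c)$ of the form
$$m=\sum_j\sum_{a=1}^d|a\rangle\langle\phi_j|\,k_{ja},\qquad c=\sum_j\sum_{a=1}^dk_{ja}^\dagger k_{ja},$$
where $j$ ranges over a finite set, $k_{ja}\in K$, $\phi_j\in\mathbb C^e$, and $\sum_j\|\phi_j\|^2\le1$. This set has three closure properties.

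- It is convex: multiply two families $(\phi_j,k_{ja})$ by $\sqrt\lambda$ and $\sqrt{1-\lambda}$ and concatenate them.
- If it contains $(m,c)$, then it contains $(\lambda m,|\lambda|^2c)$ for every $\lambda\in\mathbb C$.
- If $(m,c)\in\mathcal P_K$ and $(m',c')\in\mathcal P_L$, then $(m\otimes m',c\otimes c')\in\mathcal P_{K\otimes L}$.

**Lemma 2.3.** *Let $s>0$ and $t\in M_d$.*

1. *All $(m,c)\in\mathcal P_K$ satisfy $|\operatorname{Tr}mt|^2\le q_K(t,s)\operatorname{Tr}cs$, and*
$$q_K(t,s)=\max_{(m,c)\in\mathcal P_K}\big(2\operatorname{Re}\operatorname{Tr}mt-\operatorname{Tr}cs\big).$$
2. *The function $q_K$ is jointly convex and non-increasing in $s$. Moreover, $q_K(\lambda t,\theta s)=|\lambda|^2\theta^{-1}q_K(t,s)$ for $\lambda\in\mathbb C$ and $\theta>0$.*
3. *We have $q_{K\otimes L}(t\otimes t',s\otimes s')=q_K(t,s)\,q_L(t',s')$.*
4. *We have $q_K(s,s)\le\operatorname{Tr}s$.*

*Proof.* Expand $k_{ja}=\sum_i\gamma_{jai}k_i$ in the orthonormal basis, and put $b_{jai}=\langle\phi_j|k_it|a\rangle$. Then
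$$\operatorname{Tr}mt=\sum\gamma_{jai}b_{jai},\qquad\operatorname{Tr}cs=\sum|\gamma_{jai}|^2,\qquad\sum|b_{jai}|^2=\sum_j\langle\phi_j|\Lambda_s(tt^\dagger)|\phi_j\rangle.$$
The maximum of the last expression over $(\phi_j)$ is $q_K(t,s)$. Part 1 follows from the Cauchy–Schwarz inequality and the choice $\gamma=\bar b$. Part 2 follows from part 1 and the definition. Part 3 holds because tensor products of orthonormal bases are orthonormal.

By part 1, enlarging $K$ cannot decrease $q_K$. The space of all $e\times d$ matrices has the orthonormal basis $|b\rangle\langle a|s^{-1/2}$, which gives $\Lambda_s(w)=\operatorname{Tr}(s^{-1}w)I$. This proves part 4. ∎

**Lemma 2.4.** $\widehat\Upsilon(K)=\sup\{\operatorname{Tr}S:S>0,\ q_K(S,S)\le1\}$.

*Proof.* The pair $(S,U)=(I/d,I/d)$ is feasible in (1). Mixing with it shows that we may restrict to $S>0$. Rename the variable $S$ as $S^{\mathsf T}$ and put $R=S^{\mathsf T}\otimes I$, so that $R|k\rangle\!\rangle=|kS\rangle\!\rangle$.

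The first and third constraints say that $R^{-1/2}UR^{-1/2}$ is a positive contraction fixing every vector $R^{1/2}|k\rangle\!\rangle$ with $k\in K$. The least such contraction is the projector onto these vectors. The least admissible $U$ is therefore $\sum_i|k_iS\rangle\!\rangle\langle\!\langle k_iS|$, where $(k_i)$ is orthonormal for $\langle\cdot,\cdot\rangle_S$. Its partial trace is $\Lambda_S(S^2)$. ∎

### 2.3 Complex Interpolation

Call a function $f$ on the strip $0\le\operatorname{Re}z\le1$ *admissible* if it is bounded, continuous, and holomorphic in the interior. By the maximum principle for the strip, any norm of $f(1/2)$ is at most the supremum of that norm on the boundary.

For a norm $\mu$ on $M_d$, define
$$\mu^\sharp(x)=\inf_f\ \sup_{y\in\mathbb R}\ \max\big\{\mu\big(f(iy)^\dagger\big),\ \mu\big(f(1+iy)\big)\big\}, \tag{3}$$
where $f$ ranges over admissible $M_d$-valued functions with $f(1/2)=x$. This is the complex interpolation norm halfway between $x\mapsto\mu(x^\dagger)$ and $\mu$.

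Replacing $f(z)$ by $f(1-\bar z)^\dagger$ shows that $\mu^\sharp$ is *self-adjoint*, meaning that $\mu^\sharp(x^\dagger)=\mu^\sharp(x)$. Constant functions show that $\mu^\sharp(x)\le\max\{\mu(x),\mu(x^\dagger)\}$.

Write $\mu^\circ(m)=\max\{|\operatorname{Tr}mx|:\mu(x)\le1\}$ for the dual norm. Calderón's duality theorem [BL76, Corollary 4.5.2] says that, in finite dimension, the dual of a complex interpolation norm is the interpolation norm of the duals. In our notation,
$$(\mu^\sharp)^\circ=(\mu^\circ)^\sharp. \tag{4}$$

## 3 The Norm of a Bipartite Quantum Graph

### 3.1 The Fixed Point

In Lemma 2.4, the same matrix occupies both arguments of $q_K$. We decouple the two arguments and measure the second with a norm.

**Definition 3.1.** For a self-adjoint norm $\nu$ on $M_d$, let
$$(R_K\nu)(t)=\inf_{s>0}\sqrt{\nu(s)\,q_K(t,s)},\qquad\Phi_K\nu=(R_K\nu)^\sharp.$$

**Proposition 3.2.** *The function $R_K\nu$ is a norm. The map $\Phi_K$ has a unique fixed point $\nu_K$ among self-adjoint norms, and $\Phi_K^k\nu\to\nu_K$ for every self-adjoint norm $\nu$.*

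*Proof.* By homogeneity,
$$(R_K\nu)(t)^2=\inf\{q_K(t,s):s>0,\ \nu(s)\le1\}. \tag{5}$$
This is convex in $t$ by Lemma 2.3 and absolutely homogeneous of degree two, so $R_K\nu$ is a seminorm. Choose $b$ such that every $s$ in (5) satisfies $s\le bI$. Then $(R_K\nu)(t)^2\ge q_K(t,I)/b$, which is positive for $t\neq0$.

Directly from the definitions,
$$\nu\le\lambda\nu'\text{ on positive definite matrices}\quad\Longrightarrow\quad\Phi_K\nu\le\sqrt\lambda\,\Phi_K\nu'. \tag{6}$$
The self-adjoint norms form a complete metric space under $\sup_{x\ne0}|\log(\nu(x)/\nu'(x))|$. By (6), the map $\Phi_K$ contracts this metric by a factor $1/2$. Banach's fixed-point theorem completes the proof. ∎

**Definition 3.3.** Put $\mu_K=R_K\nu_K$, so that $\nu_K=\mu_K^\sharp$, and let
$$\Xi(K)=\sup_{s>0}\frac{\operatorname{Tr}s}{\nu_K(s)}.$$

**Lemma 3.4.** $\Xi(K\otimes L)\ge\Xi(K)\,\Xi(L)$.

*Proof.* Suppose three self-adjoint norms satisfy $\nu(x\otimes y)\le\nu_1(x)\nu_2(y)$ for all $x,y$. Product choices of $s$ and Lemma 2.3(3) give the same inequality for $R_{K\otimes L}\nu$, $R_K\nu_1$, and $R_L\nu_2$. Tensor products of admissible functions then give it for $\Phi_{K\otimes L}\nu$, $\Phi_K\nu_1$, and $\Phi_L\nu_2$.

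Start from the trace norms and iterate. In the limit, $\nu_{K\otimes L}(x\otimes y)\le\nu_K(x)\nu_L(y)$, which implies the claim. ∎

### 3.2 The Upper Bound

For $c\ge0$, put
$$h_K(c)=\max\{\operatorname{Tr}cs:s\ge0,\ \nu_K(s)\le1\}.$$
This function is convex and positively homogeneous. It satisfies $h_K(I)=\Xi(K)$ and $h_K(c)\ge\operatorname{Tr}c/\nu_K(I)$.

**Lemma 3.5.**

1. *If $c\ge0$ and $h_K(c)<1$, then there is a $c'\ge c$ with $\nu_K^\circ(c')<1$.*
2. *If $\mu_K^\circ(m)<1$, then $(m,c)\in\mathcal P_K$ for some $c$ with $h_K(c)\le1$.*

*Proof.* Let $\mathcal H$ be the set of Hermitian $x$ with $\nu_K(x)\le1$. Since $\nu_K$ is self-adjoint, the dual norm of a Hermitian matrix is attained on $\mathcal H$. The minimax theorem gives
$$h_K(c)=\max_{x\in\mathcal H}\inf_{p\ge0}\operatorname{Tr}(c+p)x=\inf_{p\ge0}\nu_K^\circ(c+p).$$
This proves part 1.

For part 2, consider the convex set and its support function
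$$\mathcal M=\{m:(m,c)\in\mathcal P_K\text{ for some }c\text{ with }h_K(c)\le1\},\qquad\beta(t)=\sup_{m\in\mathcal M}\operatorname{Re}\operatorname{Tr}mt.$$
By rescaling, every $(m,c)\in\mathcal P_K$ satisfies $\operatorname{Re}\operatorname{Tr}mt\le\beta(t)\sqrt{h_K(c)}$. This includes the case $h_K(c)=0$, in which $c=m=0$.

Insert Lemma 2.3(1) into (5). The supremum over $\mathcal P_K$ is a convex function of $s\ge0$ that is finite for $s>0$. Allowing singular $s$ therefore does not change the infimum. The minimax theorem now yields
$$\mu_K(t)^2=\sup_{(m,c)\in\mathcal P_K}\big(2\operatorname{Re}\operatorname{Tr}mt-h_K(c)\big)\le\beta(t)^2.$$
By separation, the closure of $\mathcal M$ contains the unit ball of $\mu_K^\circ$. A finite-dimensional convex set contains the interior of its closure, and part 2 follows. ∎

**Proposition 3.6.** *For all $K_1,\dots,K_n$,*
$$\widehat\Upsilon(K_1\otimes\cdots\otimes K_n)\le\Xi(K_1)\cdots\Xi(K_n).$$

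*Proof.* Write $K=\bigotimes_jK_j$, and let $S>0$ satisfy $q_K(S,S)\le1$. Define the finite positive number
$$\kappa=\sup\big\{\operatorname{Tr}S(c_1\otimes\cdots\otimes c_n):c_j\ge0,\ h_{K_j}(c_j)\le1\big\}.$$
We show that $\kappa\le\sqrt\kappa$.

Suppose that $\mu_{K_j}^\circ(m_j)<1$ for all $j$. Lemma 3.5(2) provides pairs $(m_j,c_j)\in\mathcal P_{K_j}$ with $h_{K_j}(c_j)\le1$. Their tensor product lies in $\mathcal P_K$. Lemma 2.3(1) with $t=s=S$ gives
$$|\operatorname{Tr}S(m_1\otimes\cdots\otimes m_n)|\le\sqrt\kappa. \tag{7}$$
Since $S$ is Hermitian, (7) also holds if instead $\mu_{K_j}^\circ(m_j^\dagger)<1$ for all $j$.

Now take any $c_j\ge0$ with $h_{K_j}(c_j)<1$, and choose $c_j'\ge c_j$ as in Lemma 3.5(1). By (4), we have $\nu_{K_j}^\circ=(\mu_{K_j}^\circ)^\sharp$. Hence there are admissible functions $f_j$ with $f_j(1/2)=c_j'$ and
$$\mu_{K_j}^\circ\big(f_j(iy)^\dagger\big)<1,\qquad\mu_{K_j}^\circ\big(f_j(1+iy)\big)<1\qquad(y\in\mathbb R).$$
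The function $F(z)=\operatorname{Tr}S(f_1(z)\otimes\cdots\otimes f_n(z))$ is admissible. By (7) and its adjoint form, it is bounded by $\sqrt\kappa$ on both boundary lines. Therefore
$$\operatorname{Tr}S(c_1\otimes\cdots\otimes c_n)\le F(1/2)\le\sqrt\kappa.$$
Taking the supremum gives $\kappa\le\sqrt\kappa$, so $\kappa\le1$.

The choice $c_j=I/\Xi(K_j)$ now shows that $\operatorname{Tr}S\le\prod_j\Xi(K_j)$. Lemma 2.4 completes the proof. ∎

## 4 Groups Acting on Bipartite Quantum Graphs

Let $G$ be a compact group with unitary representations $u$ on $\mathbb C^d$ and $v$ on $\mathbb C^e$. We say that $G$ *acts on* $K$ if $v_gKu_g^\dagger=K$ for all $g\in G$. For $u=v$, this is the notion used in [SN26].

Let $\mathcal A\subseteq M_d$ be the commutant of $u$, and let $\mathcal A_{>0}$ be its set of positive definite elements. Let $r$ be the number of irreducible summands of $u$, counted with multiplicity. By Schur's lemma, $\mathcal A$ is $*$-isomorphic to an algebra of block-diagonal $r\times r$ matrices.

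### 4.1 Compact Groups

We show that the gap between $\widehat\Upsilon$ and $\Xi$ is bounded in terms of $r$ alone. A norm is called *invariant* if conjugation by each $u_g$ preserves it.

**Lemma 4.1.** *Let $\nu$ be an invariant self-adjoint norm. Then $R_K\nu$ and $\Phi_K\nu$ are invariant. At points of $\mathcal A$, the infima defining them may be restricted to $s\in\mathcal A_{>0}$ and to $\mathcal A$-valued $f$. The supremum of $\operatorname{Tr}s/\nu(s)$ may also be restricted to $\mathcal A_{>0}$. All of this applies to $\nu=\nu_K$.*

*Proof.* If $(k_i)$ is orthonormal for $s$, then $(v_gk_iu_g^\dagger)$ is orthonormal for $u_gsu_g^\dagger$. Hence $q_K(u_gtu_g^\dagger,u_gsu_g^\dagger)=q_K(t,s)$, which gives the invariance. The norm $\nu_K$ is invariant because it is the limit of $\Phi_K^k\|\cdot\|_1$.

The average $E(x)=\int u_gxu_g^\dagger\,dg$ is a projection onto $\mathcal A$. It preserves adjoints, traces, and positive definiteness, and it contracts invariant norms. For $t\in\mathcal A$, convexity gives $q_K(t,E(s))\le q_K(t,s)$. We may thus replace $s$ by $E(s)$ and $f$ by $E\circ f$. ∎

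**Lemma 4.2.** *Let $\mathcal F$ be a non-empty, bounded, convex, relatively closed subset of $\mathcal A_{>0}$. Then there is an $X\in\mathcal F$ such that $Y\le rX$ for all $Y\in\mathcal F$.*

*Proof.* Work in the $r\times r$ realisation of $\mathcal A$. The determinant has a positive maximum on the closure of $\mathcal F$, so a maximiser $X$ lies in $\mathcal F$. Differentiating $\log\det$ along the segment from $X$ to $Y$ shows that $X^{-1/2}YX^{-1/2}$ has trace at most $r$. This positive matrix is therefore at most $rI$. ∎

**Proposition 4.3.** *If $G$ acts on $K$, then $\widehat\Upsilon(K)\le\Xi(K)\le r^3\,\widehat\Upsilon(K)$.*

*Proof.* The first inequality is Proposition 3.6. For the second, consider
$$\mathcal F=\{X\in\mathcal A_{>0}:q_K(X,X)\le1\}.$$
This set is convex, is relatively closed, and contains $I/d$. It is bounded by the first inequality. Let $S\in\mathcal F$ be given by Lemma 4.2.

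The set $\{w\in\mathcal A_{>0}:\Lambda_S(w)\le I\}$ contains $S^2$ and also satisfies the hypotheses of Lemma 4.2. Let $W$ be the resulting element. By scaling and continuity,
$$tt^\dagger\le r\,q_K(t,S)\,W\qquad(t\in\mathcal A). \tag{8}$$
In particular $S^2\le rW$. Operator monotonicity of the square root gives $S\le\sqrt r\,W^{1/2}$, and hence
$$q_K(W^{1/2},W^{1/2})\le\sqrt r\,q_K(W^{1/2},S)\le\sqrt r.$$
Thus $W^{1/2}/\sqrt r\in\mathcal F$. It follows that
$$W^{1/2}\le r^{3/2}S,\qquad\operatorname{Tr}W^{1/2}\le\sqrt r\,\widehat\Upsilon(K). \tag{9}$$

Let $\kappa$ be the least constant such that $s\le\kappa\,\nu_K(s)S$ for all $s\in\mathcal A_{>0}$. It is finite and positive.

**Claim.** *Every $s\in\mathcal A_{>0}$ satisfies $s\le\sqrt{r\kappa}\;\nu_K(s)\,W^{1/2}$.*

For $t\in\mathcal A$ and $s'\in\mathcal A_{>0}$, monotonicity gives $q_K(t,S)\le\kappa\,\nu_K(s')q_K(t,s')$. Taking the infimum over $s'$ and using Lemma 4.1, we get $q_K(t,S)\le\kappa\,\mu_K(t)^2$. Together with (8), this yields
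$$\|W^{-1/2}t\|\le\sqrt{r\kappa}\;\mu_K(t)\qquad(t\in\mathcal A). \tag{10}$$
Let $f$ be admissible and $\mathcal A$-valued with $f(1/2)=s$. Consider the admissible function
$$F(z)=W^{-z/2}f(z)\,W^{-(1-z)/2}.$$
Imaginary powers of $W$ are unitary, so
$$\|F(iy)\|=\|W^{-1/2}f(iy)^\dagger\|,\qquad\|F(1+iy)\|=\|W^{-1/2}f(1+iy)\|.$$
Apply (10) and the maximum principle, and take the infimum over $f$. By Lemma 4.1,
$$\|W^{-1/4}sW^{-1/4}\|\le\sqrt{r\kappa}\;\mu_K^\sharp(s)=\sqrt{r\kappa}\;\nu_K(s).$$
This proves the claim.

The claim and the first part of (9) give $\kappa\le r^2\sqrt\kappa$, so $\kappa\le r^4$. Taking traces in the claim and using the second part of (9), we find $\operatorname{Tr}s\le r^3\,\nu_K(s)\,\widehat\Upsilon(K)$ for all $s\in\mathcal A_{>0}$. By Lemma 4.1, this is the desired bound. ∎

**Corollary 4.4.** *If $u$ is irreducible, then $\Xi(K)=\widehat\Upsilon(K)=d/\|\Lambda_I(I)\|$. If $v$ is irreducible as well, this equals $de/\dim K$.*

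*Proof.* Here $r=1$. Averaging in Lemma 2.4 reduces $S$ to $\lambda I$, and $q_K(\lambda I,\lambda I)=\lambda\|\Lambda_I(I)\|$. The matrix $\Lambda_I(I)$ commutes with $v$ and has trace $\dim K$. ∎

### 4.2 The Symmetric Group

A channel may have no symmetry, but its tensor powers always do. For them, $r$ grows only polynomially.

**Theorem 4.5.** *Every bipartite quantum graph $K$ with input dimension $d$ satisfies*
$$(n+1)^{-3d^2}\,\Xi(K)^n\le\widehat\Upsilon(K^{\otimes n})\le\Xi(K)^n\qquad(n\ge1). \tag{11}$$
*Consequently:*

1. $C_{0,\mathrm{NS}}(K)=\log\Xi(K)$.
2. $C_{0,\mathrm{NS}}(K\otimes L)=C_{0,\mathrm{NS}}(K)+C_{0,\mathrm{NS}}(L)$ *for all $K$ and $L$.*
3. *There is an algorithm that, given a basis of $K$ with algebraic entries, computes $C_{0,\mathrm{NS}}(K)$ to any prescribed accuracy.*

*Proof.* The upper bound in (11) is Proposition 3.6.

The symmetric group acts on $K^{\otimes n}$ by permuting the tensor factors. Its commutant is the symmetric part of $M_d^{\otimes n}$, so
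$$r\le\dim\mathcal A=\binom{n+d^2-1}{n}\le(n+1)^{d^2}.$$
Lemma 3.4 and Proposition 4.3 give
$$\Xi(K)^n\le\Xi(K^{\otimes n})\le r^3\,\widehat\Upsilon(K^{\otimes n}).$$
This proves (11), and part 1 follows from Theorem 2.2.

For part 2, Proposition 3.6 gives $\widehat\Upsilon((K\otimes L)^{\otimes n})\le\Xi(K)^n\,\Xi(L)^n$. The reverse inequality for the capacities follows from part 1 and Lemma 3.4.

For part 3, the number $\widehat\Upsilon(K^{\otimes n})$ is the value of an SDP with algebraic data, so it can be computed by quantifier elimination. By (11), $\frac1n\log\widehat\Upsilon(K^{\otimes n})$ is within $3d^2\log(n+1)/n$ of the capacity. ∎

### 4.3 The Diagonal Orthogonal Group

The group $DO(d)$ of diagonal sign matrices has the diagonal algebra as its commutant. Whenever $\mathcal A$ is commutative, the interpolation step has no effect on $\mathcal A$.

Call $s_0,\dots,s_k\in\mathcal A_{>0}$ a *chain of length $k$* if
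$$q_K(s_j,s_{j+1})\le1\quad(0\le j<k),\qquad\operatorname{Tr}s_k\le1.$$
Let $\xi_k$ be the supremum of $\operatorname{Tr}s_0$ over these chains. By (2), it is the value of an SDP with $k$ single-copy block constraints.

**Proposition 4.6.** *If $G$ acts on $K$ and $\mathcal A$ is commutative, then for all $k\ge1$,*
$$(1-2^{-k})\,C_{0,\mathrm{NS}}(K)\le\log\xi_k\le C_{0,\mathrm{NS}}(K).$$

*Proof.* Put $\nu^{(k)}=\Phi_K^k\|\cdot\|_1$. Every $x\in\mathcal A$ satisfies $xx^\dagger=x^\dagger x$, so $R_K\nu^{(k)}$ takes the same value at $x$ and $x^\dagger$. By Lemma 4.1 and the maximum principle, constant functions are optimal in (3). Hence, for $s_0\in\mathcal A_{>0}$,
$$\nu^{(k+1)}(s_0)^2=\inf_{s_1\in\mathcal A_{>0}}\nu^{(k)}(s_1)\,q_K(s_0,s_1).$$
In this infimum, $s_1$ can be rescaled so that $q_K(s_0,s_1)=1$. By induction, every $s_0$ with $\nu^{(k)}(s_0)<1$ starts a chain of length $k$. Conversely, every $s_0$ that starts such a chain has $\nu^{(k)}(s_0)\le1$. Therefore
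$$\xi_k=\sup_{s>0}\frac{\operatorname{Tr}s}{\nu^{(k)}(s)}.$$

For $s>0$, Lemma 2.3(4) gives
$$\nu_K(s)^2\le\mu_K(s)^2\le\nu_K(s)\,q_K(s,s)\le\nu_K(s)\operatorname{Tr}s.$$
Thus $\nu_K\le\nu^{(0)}\le\Xi(K)\,\nu_K$ on positive definite matrices. Applying (6) $k$ times gives $\nu_K\le\nu^{(k)}\le\Xi(K)^{2^{-k}}\nu_K$. It follows that $\Xi(K)^{1-2^{-k}}\le\xi_k\le\Xi(K)$, and Theorem 4.5 finishes the proof. ∎

## 5 Capacities of ABC Graphs

### 5.1 Splitting the Constraints

Let $DO(d)$ act on $K\subseteq M_d$ by conjugation. By [SN26, Section 3.2], which builds on [SN21], such a $K$ is the operator space of a quantum graph $X_{A,B,C}$, possibly directed and with loops. Explicitly,
$$K=\{\operatorname{diag}b:b\in\operatorname{img}B\}\oplus\bigoplus_{i<j}K_{ij},\qquad K_{ij}\subseteq\operatorname{span}\{|i\rangle\langle j|,|j\rangle\langle i|\},$$
where $B$ is a projector and the spaces $K_{ij}=K_{ji}$ are encoded by $A$ and $C$. Here we use $K$ as a space of Kraus operators.

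For a vector $y$ with positive entries, let $\beta_i(y)$ be the $i$th diagonal entry of the pseudoinverse of $B\operatorname{diag}(y)B$. For $i\ne j$, put
$$\lambda_{ij}(y)=\begin{cases}0&\text{if }K_{ij}=0,\\[2pt] \dfrac{|a|^2}{|a|^2y_j+|b|^2y_i}&\text{if }K_{ij}=\mathbb C\,(a|i\rangle\langle j|+b|j\rangle\langle i|)\ne0,\\[8pt] 1/y_j&\text{if }\dim K_{ij}=2.\end{cases}$$

**Proposition 5.1.** *For vectors $x,y$ with positive entries,*
$$q_K(\operatorname{diag}x,\operatorname{diag}y)=\max_i\Big(\beta_i(y)\,x_i^2+\sum_{j\ne i}\lambda_{ij}(y)\,x_j^2\Big).$$

*Proof.* Let $s=\operatorname{diag}y$ and $w=(\operatorname{diag}x)^2$. The summands of $K$ are orthogonal for $\langle\cdot,\cdot\rangle_s$, so their contributions to $\Lambda_s(w)$ add.

If $(\operatorname{diag}b_l)$ is an orthonormal basis of the first summand, then $\sum_lb_lb_l^\dagger$ is the pseudoinverse of $BsB$. This summand thus contributes the diagonal matrix with entries $\beta_i(y)x_i^2$.

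For $k=a|i\rangle\langle j|+b|j\rangle\langle i|$, we have
$$\langle k,k\rangle_s=|a|^2y_j+|b|^2y_i,\qquad kwk^\dagger=|a|^2x_j^2|i\rangle\langle i|+|b|^2x_i^2|j\rangle\langle j|.$$
A two-dimensional $K_{ij}$ has the two matrix units as an orthogonal basis. Hence $\Lambda_s(w)$ is diagonal, with the stated entries. ∎

The strange edges of [SN26] are the case $|a|=|b|$, where $\lambda_{ij}(y)=1/(y_i+y_j)$. By Proposition 4.6, the capacity does not depend on their phases.

### 5.2 The Purely Diagonal Case

A classical graph on its own describes a classical channel, whose capacity needs no regularisation [CLMW11]. The same is true of the diagonal subspace on its own. These are the graphs $X_{\cdot,B}$, which include the Kraus spaces of all generalised dephasing channels.

**Proposition 5.2.** *If all $K_{ij}$ vanish, then the equations $y_i^2\beta_i(y)=1$ have a unique positive solution $y^*$, and $\Xi(K)=\widehat\Upsilon(K)=\sum_iy_i^*$.*

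*Proof.* We have
$$\beta_i(y)=\max\Big\{|b_i|^2:b\in\operatorname{img}B,\ \sum_jy_j|b_j|^2=1\Big\},$$
which is positive because $K$ has no common kernel. The map $T(y)_i=\beta_i(y)^{-1/2}$ is therefore monotone and homogeneous of degree $1/2$. It contracts the metric $\max_i|\log(y_i/y_i')|$, so it has a unique fixed point $y^*$.

Identify diagonal matrices with vectors. Every chain satisfies $s_j\le T(s_{j+1})$ and $s_k\le\mathbf 1$, so $s_0\le T^k(\mathbf 1)$. Letting $k\to\infty$ gives $\Xi(K)\le\sum_iy_i^*$. Conversely, $\operatorname{diag}y^*$ is feasible in Lemma 2.4. ∎

Up to a change of variables, $T$ is the iteration for $\ell_1$ Lewis weights analysed by Cohen and Peng [CP15].

### 5.3 The Amplitude Damping Channel

Regularisation matters as soon as the two parts are combined. For $0<\eta<1$, the amplitude damping channel with transmissivity $\eta$ has Kraus operator space
$$K_\eta=\operatorname{span}\big\{|0\rangle\langle0|+\sqrt\eta\,|1\rangle\langle1|,\ \ |0\rangle\langle1|\big\}.$$
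This is a rank-one $B$ together with a single directed edge.

**Theorem 5.3.** *Let $z_0=1$ and $z_{k+1}=z_k^2+\eta$. Then*
$$C_{0,\mathrm{NS}}(K_\eta)=\lim_{k\to\infty}2^{-k}\log z_k.$$

*Proof.* Write $s_j=\operatorname{diag}(a_j,b_j)$. By Proposition 5.1, $q_{K_\eta}(s_j,s_{j+1})$ is the larger of
$$\frac{a_j^2}{a_{j+1}+\eta b_{j+1}}+\frac{b_j^2}{b_{j+1}}\qquad\text{and}\qquad\frac{\eta b_j^2}{a_{j+1}+\eta b_{j+1}}.$$
The second expression is at most $b_j^2/b_{j+1}$, so only the first matters.

Fix $s_{j+1}$. By the Cauchy–Schwarz inequality, the maximum of $a_j+z_jb_j$ subject to $q_{K_\eta}(s_j,s_{j+1})\le1$ is
$$\sqrt{a_{j+1}+\eta b_{j+1}+z_j^2b_{j+1}}=\sqrt{a_{j+1}+z_{j+1}b_{j+1}},$$
and it is attained at positive $a_j,b_j$. Maximising successively over $s_0,\dots,s_{k-1}$ gives
$$\xi_k^{2^k}=\sup\{a_k+z_kb_k:a_k,b_k>0,\ a_k+b_k\le1\}=z_k,$$
since $z_k\ge1$. Now apply Proposition 4.6. ∎

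The limit is the value at $1$ of the Green function of the filled Julia set of $z^2+\eta$, measured in bits. For $\eta=1/4$, it gives $\Xi(K_\eta)\approx1.17249$. The lower bound obtained for this channel in [DW15] is $9/8$.

We use the following theorem of Becker and Bergweiler [BB93]. Let $p$ be a monic polynomial of degree at least two with algebraic coefficients. Suppose that $p$ is not linearly conjugate to a monomial or, up to sign, to a Chebyshev polynomial. Let $\varphi$ be its Böttcher function at infinity, so that $\varphi\circ p=\varphi^{\deg p}$ and $\varphi(z)\sim z$. Then $\varphi$ takes transcendental values at all algebraic points of sufficiently large modulus.

**Corollary 5.4.** *For algebraic $\eta\in(0,1)$, the number $2^{C_{0,\mathrm{NS}}(K_\eta)}$ is transcendental. In particular, it is not the value of any finite SDP with algebraic data, and it strictly exceeds $\widehat\Upsilon(K_\eta^{\otimes n})^{1/n}$ for every $n$.*

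*Proof.* The polynomial $p(z)=z^2+\eta$ falls under the exceptions above only for $\eta\in\{0,-2\}$. For large real $z$, its Böttcher function is $\varphi(z)=\lim_j(p^{\circ j}(z))^{2^{-j}}$.

The algebraic numbers $z_k$ tend to infinity, since $z_{k+1}\ge z_k+\eta$. Theorem 5.3 gives $\Xi(K_\eta)^{2^k}=\varphi(z_k)$ for large $k$, and this number is transcendental. The remaining claims follow from (11) and the fact that a finite optimal value of an SDP with algebraic data is algebraic, by quantifier elimination. ∎

In particular, the upper bound of [LL26] is strict for all these channels. Table 1 collects the values obtained.

| Group action | Graph or channel | $2^{C_{0,\mathrm{NS}}}$ | Reference |
|---|---|---|---|
| none required | any $K$ | $\Xi(K)$ | Theorem 4.5 |
| $U(d)$, $O(d)$, or signed permutations | any invariant $K\subseteq M_d$ | $d^2/\dim K$ | Corollary 4.4 |
| $DO(d)$ | $X_{A,B,C}$ | $\lim_k\xi_k$ | Propositions 4.6, 5.1 |
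| $DO(d)$ | $X_{\cdot,B}$ | $\sum_iy_i^*$ | Proposition 5.2 |
| $DO(2)$ | amplitude damping | $\lim_kz_k^{2^{-k}}$ | Theorem 5.3 |

*Table 1: No-signalling assisted zero-error capacities by symmetry.*

## 6 Conclusion

We have determined the no-signalling assisted zero-error capacity of every finite-dimensional quantum channel, and shown that it is additive and computable. Permutation symmetry reduces the regularisation to a fixed-point problem on one copy of the input algebra. Diagonal symmetry reduces that problem further to a chain of semidefinite constraints. The amplitude damping channel shows that no finite chain suffices in general.

Three questions remain. First, our algorithm for channels without symmetry is not efficient, and we do not know whether $\Xi(K)$ can be approximated in polynomial time. Second, it would be useful to characterise the channels with $\Xi(K)=\widehat\Upsilon(K)$, beyond the cases found here. Third, Cheng and Berta [CB26] showed that the Petz–Rényi information of a channel can be strictly superadditive. It is natural to ask whether its regularisation has a similar fixed-point description.
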